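\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbf k}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{Algebras of linear growth and strings of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piontkovski proved that, over a field of characteristic $p>0$, all
finitely presented graded algebras of linear growth are automaton exactly
when the field is algebraic over $\F_p$, and that the same condition
governs the rationality of their Hilbert series. We give a short
elementary proof of this theorem.

The key observation is that a word is normal if and only if it is the
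least word on which some string of matrices satisfying the defining
relations does not vanish. Over a finite field, this criterion can be
checked by a finite automaton. Neither the structure theory of monomial
bases nor a periodicity argument is needed. For the converse, we verify
Piontkovski's counter-example directly.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$. By a graded algebra we mean a finitely generated
associative algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=\KK$. Its Hilbert
function and Hilbert series are $h_A(n)=\dim A_n$ and
$H_A(T)=\sum_n h_A(n)T^n$. As in~\cite{pio}, we say that $A$ has
\emph{linear growth} if $h_A$ is bounded.

Choose finitely many homogeneous generators of positive degrees, and order
the words in them degree-lexicographically, that is, first by the degree in
$A$ and then by the first letter in which they differ. A word is
\emph{normal} if it is not equal in $A$ to a linear combination of smaller
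words. The normal words form a basis of $A$, and $A$ is called
\emph{automaton} if they form a regular language.

Govorov conjectured that finitely presented graded algebras have rational
Hilbert series. This is false in general (see~\cite{ufn}), but true for
automaton algebras. Ufnarovski~\cite[5.10]{ufn} asked whether finite
presentation and linear growth force an algebra to be automaton. This leads
to two questions about the field $\KK$.

\begin{quest}[after Govorov]\label{q:gov}
Must $H_A$ be rational if $A$ is a finitely presented graded $\KK$-algebra
of linear growth?
\end{quest}

\begin{quest}[after Ufnarovski]\label{q:ufn}
Must such an algebra be automaton for some degree-lexicographical order?
\end{quest}

Piontkovski answered the first question for finite fields
in~\cite[Theorem~3.1]{pio06}. Later he settled both questions for all fields
of positive characteristic.

\begin{theorem}[{\cite[Theorem~1.3]{pio}}]\label{th:main}
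Let $\KK$ have characteristic $p>0$. If $\KK$ is algebraic over $\F_p$,
then Questions~\ref{q:gov} and~\ref{q:ufn} both have affirmative answers.
Otherwise, both have negative answers.
\end{theorem}

Our purpose is to give a simpler proof. In~\cite{pio}, the affirmative part
starts from a structure theorem of Belov, Borisenko and
Latyshev~\cite{bbl}, which places all normal words in finitely many
families $ac^nb$. A homological lemma of~\cite{pio06} bounds the degrees of
the generators and relations of the shifted truncations $A_{\ge n}[n]$. Two
truncations are then identified by an isomorphism which respects the
families, and the order on the words is followed through this isomorphism.
This shows that the normal words in each family occur periodically, and
regularity is deduced from the periodicity.

We use none of these steps. They are replaced by one criterion of normality
(Proposition~\ref{pr:test}), whose proof consists of writing down the
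matrices of multiplication by the generators. Over a finite field the
criterion is already a description of a regular language. The only results
used without proof are textbook facts on finite automata.

As in~\cite{pio06,pio}, the finiteness of the field is used to make a
supply of linear algebra data of bounded size finite. Evaluating a word by
matrices which depend on the position is the device of Nisan's algebraic
branching programs~\cite{nisan}. Building automata by means of quantifiers
goes back to B\"uchi~\cite{buchi}. Our use of it is a version with a
parameter of the fact that the lexicographically extreme words of each
length in a regular language form a regular language,
see~\cite{shallit}. The algebra used for the negative part is
Piontkovski's~\cite[Proposition~5.7]{pio}, and it rests on a recurrence of
Lech~\cite{lech}. There we only shorten the computation, by making it
directly rather than for a general family of algebras.

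Section~\ref{sec:words} contains the criterion of normality. The
affirmative part of Theorem~\ref{th:main} is proved in
Section~\ref{sec:Fp}, and the negative part in Section~\ref{sec:ex}.

\section{Normal words and strings of matrices}\label{sec:words}

In this section $\KK$ is arbitrary. Let $A$ be a finitely presented graded
algebra with $h_A\le C$, where $C$ is an integer. Let $X$ be any finite set
of homogeneous generators of positive degrees. Then $A=F/I$, where
$F=\KK\langle X\rangle$ and the ideal $I$ is generated by a finite set $R$
of homogeneous elements of positive degrees. Since $I$ is homogeneous, only
smaller words of the same degree matter in the definition of a normal word.

To make degree equal to length, take a blank symbol $\square$. The
\emph{spelling} $\overline w$ of a word $w$ is obtained by replacing each
letter $x$ with $x\,\square^{\deg x-1}$. (If all generators have degree one,
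then $\overline w=w$.) A set of words is regular if and only if the set of
their spellings is, because each is a homomorphic image of the other.

This also gives the classical implication
\begin{equation}\label{eq:rat}
A\text{ is automaton}\ \Longrightarrow\ H_A\text{ is rational}.
\end{equation}
Indeed, let $M$ be the adjacency matrix of a deterministic automaton which
accepts the spellings of the normal words. Counting paths gives
$h_A(n)=\alpha M^n\beta$ for a fixed row $\alpha$ and column $\beta$, so
that $H_A(T)=\alpha(1-TM)^{-1}\beta$.

Let $\Sigma$ be the set of all maps
$s\colon X\cup\{\square\}\to\Mat_C(\KK)$ which send $\square$ to the
identity matrix. For a string $\mu=s_1\dots s_n\in\Sigma^n$ and a word $w$
with spelling $y_1\dots y_n$, put
\[
\mu(w)=s_1(y_1)\,s_2(y_2)\cdots s_n(y_n),
\]
and extend $\mu$ linearly to $F_n$. Call $\mu$ a \emph{test} if $\nu(r)=0$
for every $r\in R$ and every block $\nu$ of $\deg r$ consecutive letters
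of $\mu$.

\begin{prop}\label{pr:test}
A word $w$ of degree $n\ge1$ is normal if and only if, for some test
$\mu\in\Sigma^n$, it is the least word of degree $n$ with $\mu(w)\ne0$.
\end{prop}

\begin{proof}
Let $\mu\in\Sigma^n$ be a test. The space $I_n$ is spanned by products
$urv$, where $u,v$ are words and $r\in R$. Cutting $\mu$ into blocks
$\mu',\nu,\mu''$ of lengths $\deg u$, $\deg r$, $\deg v$, we get
$\mu(urv)=\mu'(u)\nu(r)\mu''(v)=0$. So $\mu$ defines a linear map on $A_n$.
If this map kills all smaller words but not $w$, then $w$ is normal.

Conversely, let $w$ be normal. The smaller words of degree $n$ together
with $A_{>n}$ span a two-sided ideal of $A$ which does not contain $w$. Let
$B$ be the quotient by this ideal, and choose a basis in each $B_i$. For
$1\le i\le n$ and $x\in X$, let $s_i(x)$ be the matrix, acting on rows, of
the right multiplication by $x$ from $B_{i-1}$ to $B_{i-1+\deg x}$. We
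complete it to size $C\times C$ by zeros on the right and below. Then for
$f\in F_d$, where $0\le i<i+d\le n$, the matrix
$(s_{i+1}\dots s_{i+d})(f)$ is the completed matrix of the right
multiplication by $f$ from $B_i$ to $B_{i+d}$. It vanishes for $f\in R$, so
$\mu=s_1\dots s_n$ is a test. Taking $i=0$, $d=n$ and using $B_0=\KK$, we
see that $\mu(f)=0$ exactly when $f=0$ in $B$. Thus $\mu$ kills all smaller
words of degree $n$ but not $w$.
\end{proof}

\section{The case of an algebraic extension of $\F_p$}\label{sec:Fp}

A tuple of strings of equal length over finite alphabets can be read as a
single string over the product alphabet. Call a condition on such tuples
\emph{regular} if the tuples satisfying it form a regular language. Regular
languages are closed under intersection, complement, and homomorphic images
and preimages~\cite[Section~3.2]{hu}. Forgetting one member of a tuple is a
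homomorphism. Hence any condition built from regular ones by ``and'',
``not'' and ``there exists a string (of the same length)'' is again regular.

\begin{theorem}\label{th:Fp}
Let $\KK$ be algebraic over $\F_p$, and let $A$ be a finitely presented
graded $\KK$-algebra of linear growth. Then $A$ is automaton for every
finite homogeneous generating set and every degree-lexicographical order,
and $H_A$ is rational.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:words}. The coefficients of the
relations generate a finite subfield $\KK_0$, and
$A=\KK\otimes_{\KK_0}\bigl(\KK_0\langle X\rangle/(R)\bigr)$. Extension of
scalars does not affect the linear dependence of words, so it changes
neither the Hilbert function nor the normal words. We may therefore assume
that $\KK$ is finite.

Now $\Mat_C(\KK)$ and $\Sigma$ are finite, and the following conditions are
regular.
\begin{enumerate}
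\item \emph{A string is a spelling.} The spellings form the language
$\{x\,\square^{\deg x-1}\mid x\in X\}^*$.
\item \emph{The string $\mu$ is a test.} This forbids finitely many blocks.
\item \emph{The pair $(\mu,\overline w)$ satisfies $\mu(w)\ne0$.} The
automaton keeps the partial product $s_1(y_1)\cdots s_i(y_i)$ as its state.
\item \emph{The pair $(\overline v,\overline w)$ satisfies $v<w$.} The
automaton compares the letters at the first position where the spellings
differ; both of these letters lie in $X$.
\end{enumerate}
By Proposition~\ref{pr:test}, a nonempty word $w$ is normal if and only if
\[
\exists\mu\ \Bigl(\mu\text{ is a test}\ \wedge\ \mu(w)\ne0\ \wedge\
\neg\,\exists\overline v\ \bigl(v<w\ \wedge\ \mu(v)\ne0\bigr)\Bigr).
\]
This is a regular condition on $\overline w$. So $A$ is automaton, and
$H_A$ is rational by~\eqref{eq:rat}.
\end{proof}

\section{Counter-examples}\label{sec:ex}

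Up to the sign of one generator, the following algebra is that
of~\cite[Proposition~5.7]{pio}.

\begin{prop}[An irrational Hilbert series]\label{pr:ex}
Let $\KK$ have characteristic $p>0$, and let $t\in\KK$ be transcendental
over $\F_p$. Put $Z=\{x,y,z\}$ and $Y=Z\cup\{a,b,c\}$. Let $A$ be generated
by $Y$ in degree one, with the relations
\begin{gather}
Ya=bY=ZZ=0,\notag\\
xc=(t+1)\,cx,\qquad yc=t\,cy,\qquad zc=cz,\label{eq:move}\\
ax=ay+az,\qquad xb=yb=zb.\label{eq:ends}
\end{gather}
Then for $n\ge0$ we have
\[
h_A(n+3)=\begin{cases}11,& n\in\{1,p,p^2,\dots\},\\
10,&\text{otherwise.}\end{cases}
\]
In particular, $A$ has linear growth and $H_A$ is irrational.
\end{prop}

\begin{proof}
The relations preserve the numbers $i,j,m$ of occurrences of $a,b,c$ in a
word, and also the number $e$ of its letters from $Z$. So $A$ is a direct
sum of components indexed by $(i,j,m,e)$. The relations $Ya=bY=0$ delete
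exactly the words which have $a$ in a position other than the first, or $b$
in a position other than the last. We work with the remaining words; in
particular, $i,j\in\{0,1\}$.

If $e\ge2$, then~\eqref{eq:move} brings two letters of $Z$ together, and
the component is zero. If $e=0$, the only word is $a^ic^mb^j$, and no
further relation applies to it. These words contribute $4$ to $h_A(n+3)$.

Let $e=1$. The words are $a^ic^lvc^{m-l}b^j$ with $v\in Z$ and
$0\le l\le m$. The relations~\eqref{eq:move} say precisely that such a word
equals $\lambda_v^{m-l}[v]$, where $[v]=a^ic^mvb^j$ and
$(\lambda_x,\lambda_y,\lambda_z)=(t+1,t,1)$. The relations~\eqref{eq:ends}
can be applied only at the ends of a word. Hence the component is the
vector space with generators $[x],[y],[z]$ and defining relations
\[
(t+1)^m[x]=t^m[y]+[z]\quad\text{if }i=1,\qquad\qquad
[x]=[y]=[z]\quad\text{if }j=1.
\]
For $(i,j)=(0,0),(1,0),(0,1)$ its dimension is $3,2,1$, respectively. For
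$(i,j)=(1,1)$ it lies in degree $m+3$, and its dimension is $1$ if
$(t+1)^m=t^m+1$ and $0$ otherwise. Thus $h_A(n+3)$ is $11$ if
$(t+1)^n=t^n+1$, and $10$ otherwise.

The last equation, which is Lech's, fails for $n=0$. For $n\ge1$, write
$n=qr$, where $q$ is a power of $p$ and $p\nmid r$. The polynomial
$(t+1)^n=(t^q+1)^r$ equals $t^n+1$ if $r=1$. If $r>1$, it has the additional
nonzero term $rt^q$. This proves the formula for $h_A$.

So $H_A(T)$ differs from $\sum_{k\ge0}T^{p^k+3}$ by a rational function.
The latter series has infinitely many nonzero coefficients, separated by
arbitrarily long runs of zeros. Such coefficients cannot eventually satisfy
a linear recurrence, so the series is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\KK$ is algebraic over $\F_p$, apply Theorem~\ref{th:Fp}. Otherwise,
the algebra of Proposition~\ref{pr:ex} answers Question~\ref{q:gov} in the
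negative. By~\eqref{eq:rat}, it is not automaton for any choice of
homogeneous generators and order, so it answers Question~\ref{q:ufn} in the
negative as well.
\end{proof}

We end with a comment on other orders, which is not needed for
Theorem~\ref{th:main}.

\begin{rema}
The proof of Theorem~\ref{th:Fp} works for every degree-preserving order
for which condition~(4) is regular. The convention preceding
\cite[Theorem~3.1]{pio} allows any degree-preserving order, although the
proof there uses the degree-lexicographical one. Some restriction is in
fact necessary.

Over any field, take the generators $Y=\{a,b,c,x\}$ of degree one with the
relations $Ya=bY=0$, $x^2=0$, $xc=cx$. This algebra has linear growth. Add
the generators $a'=ax$ and $b'=xb$, and fix a set $S$ of nonnegative
integers. Compare words by degree, then by the number of letters $x$, then
by length, and then lexicographically with the primes erased. In case of a
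tie, inspect the positions of $a$ and $b$ in the common unprimed word from
left to right, except that the two ends of each factor $ac^nb$ with $n\in S$
are inspected in the opposite order. At the first difference, the word with
the prime is the greater one.

These factors are disjoint, and which of two positions is inspected first
depends only on the factor that they bound. So we obtain a total order
compatible with multiplication. The nonzero words of the multidegree of
$axc^nb$ are $a'c^nb$, $ac^nb'$ and the words $ac^lxc^{n-l}b$, and they are
all equal in the algebra. Hence $a'c^nb$ is normal exactly when $n\in S$.
If $S$ is not eventually periodic, the language of normal words is not
regular.
\end{rema}

\end{document}
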